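\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ite}{\smallskip\noindent$\bullet$ }
\newcommand{\titre}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Wr}{Wr}

\title{Well-labelled positive graphs and penetrable rods against a wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{well-labelled positive graph} is a connected graph on $\{1,\ldots,n\}$ with non-negative integer heights $h_1,\ldots,h_n$ such that $h_i-h_j\in\{0,1\}$ for every edge $\{i,j\}$ with $i<j$. Bernardi, Duplantier and Nadeau counted those which are paths starting at height $0$. The whole family forms the cluster expansion of \emph{penetrable rods} on a half-line, a gas in which each pair of points at distance less than $1$ has weight $q\in(0,1)$.

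We determine the law of this gas at all distances from the wall, for every $q$ and every activity. More precisely, we express all the joint $q$-moments of a height function as positive sums over the roots of a system of Bethe equations. The first moment is a Hankel determinant. We deduce an identity between well-labelled graphs counted by edges and well-labelled trees counted by total height. We also express the partition function of freely-jointed trees above a wall by determinants of Bessel functions.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{well-labelled positive graph} of size $n$ is a pair $(G,h)$, where $G$ is a connected simple graph on $[n]=\{1,\ldots,n\}$ and $h\in\NN^n$ is a vector of non-negative \emph{heights} such that $h_i-h_j\in\{0,1\}$ for every edge $\{i,j\}$ with $i<j$. Along an edge the height changes by at most one, and the label drops whenever the height rises. When $G$ is a path starting at height $0$, we recover the well-labelled positive paths of Bernardi, Duplantier and Nadeau \cite{BDN}, who proved that there are $(2n-1)!!$ of them.

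Their motivation was the volume of a polytope, and this interpretation holds for all graphs. Let $\Pi_G$ be the set of $y\in[0,\infty)^n$ such that $|y_i-y_j|<1$ for every edge of $G$. A point $y$ with increasing fractional parts lies in $\Pi_G$ exactly when $(G,\lfloor y\rfloor)$ is well-labelled. Hence, for any finitely supported weight $\varphi$ which is invariant under relabelling,
\begin{equation}\label{eq:tiling}
\sum_{G\text{ connected}}\int_{\Pi_G}\varphi(G,\lfloor y\rfloor)\,dy=\sum_{(G,h)\text{ well-labelled}}\varphi(G,h).
\end{equation}
When $G$ is a tree, $\Pi_G$ describes the heights of a freely-jointed branched polymer above a wall, because the vertical component of a random unit vector in $\mathbb{R}^3$ is uniform on $[-1,1]$.

Summing over all graphs leads to a classical model of fluid. Fix $0<q<1$ and $z>0$. A \emph{configuration} in $(0,L)$ is a finite sequence $y=(y_1<\cdots<y_n)$ of points, called \emph{rods}, and $o(y)$ is its number of pairs at distance less than $1$. Let $\PP_L$ be the probability measure with density proportional to $z^nq^{o(y)}$. This is the gas of \emph{penetrable rods} \cite{MW,MS}, known in statistics as the Strauss process \cite{Strauss}. Its cluster expansion is a sum of the form \eqref{eq:tiling}, with weight $z$ per vertex and $q-1$ per edge. For $q=0$ only neighbours interact and the model is elementary \cite{Tonks}. For $q>0$ any number of rods may overlap. The spatial structure of the fluid has then been studied by expansions, approximations and simulations \cite{MS}, and we know of no exact determination of it.

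\medskip

In this paper we determine this structure in the presence of a wall. Let $\PP$ be the limit of $\PP_L$ as $L\to\infty$. Writing $x_+=\max(x,0)$, we encode a configuration by the \emph{height function}
$$H(a)=\sum_i\lceil a-y_i\rceil_+ .$$
The number of rods in $(0,a)$ is $H(a)-H(a-1)$, so no information is lost. The answer involves a single sequence $x_1>x_2>\cdots>0$ and associated weights $\mu_i$, defined by
\begin{equation}\label{eq:bethe}
x_ie^{x_i}=(1-q)z\prod_{j\neq i}\frac{x_i-qx_j}{x_i-x_j/q},\qquad
\mu_i=(1-q)\prod_{j\neq i}\frac{x_i-qx_j}{x_i-x_j}.
\end{equation}
We show that, for $r\geq1$ and $0<s\leq1$, the expectation $\EE\,q^{H(2r-2+s)}$ is an explicit monomial in $q$ and $(1-q)z$ times
$$\det\Big(\sum_l\mu_l\,x_l^{i+j}e^{-sx_l}\Big)_{0\leq i,j<r}.$$
More generally, our main result (Theorem~\ref{thm:main}) gives $\EE\,q^{H(a_1)+\cdots+H(a_m)}$, for arbitrary $a_1,\ldots,a_m>0$, as a sum of explicit positive products. No integration over the rods remains, and $z$ is not assumed small. An inversion formula then gives the joint law of the numbers of rods in any finite family of bounded intervals. The fluid far from the wall is obtained as a limit of these expressions; we do not have a closed form for that limit.

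There are two enumerative consequences. The first is an identity which trades the cycles of well-labelled graphs for the total height of well-labelled trees (Theorem~\ref{thm:graphs}). It resembles the relation between connected graphs and inversions of trees \cite{MR,GW}. The second is the generating function of freely-jointed trees whose root is at any given real distance from the wall (Theorem~\ref{thm:trees}).

\medskip

Several earlier ideas are used. The tiling behind \eqref{eq:tiling} is due to Lass (see \cite{LLD}), and Bernardi \cite{Be} used it to explain the cancellations which occur at $q=0$. The form of the solution was suggested by the $q,t$-symmetry of a series arising in the homology of torus links \cite{EH,GH}, although our proofs do not use it. We solve \eqref{eq:bethe} by the convexity argument of Yang and Yang \cite{YY}. The shape of our moment formula is modelled on those for Macdonald processes \cite{BC} and on the operators of \cite{DFK}. For trees with integer labels, determinantal solutions go back to \cite{BDG,BG}, and the underlying differential system is the lattice of Kac and van Moerbeke \cite{KvM}.

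\medskip

Here is the plan of the paper. In Section~\ref{sec:decomp} we decompose configurations at their first rod and obtain a characterisation of the moments. In Section~\ref{sec:solution} we construct the numbers $x_i$, build from them a function meeting this characterisation, and deduce the law of the gas. In Section~\ref{sec:count} we return to graphs and trees.

\section{Decomposition of configurations}\label{sec:decomp}

The aim of this section is to show that the moments of $H$ are determined by the way they change when the wall moves.

A \emph{state} is a finite set $A$ of positive reals with distinct fractional parts. It is \emph{short} if $A\subseteq(0,1]$. For $T\geq0$ we put
$$A-T=\{a-T:\ a\in A,\ a>T\},\qquad V_A(T)=\sum_{a\in A}\lceil a-T\rceil_+ ,$$
so that $\sum_{a\in A}H(a)=\sum_iV_A(y_i)$. Given a configuration $y$ in $(0,T)$, let
$$A^{y,T}=\big(A\cup\{y_1+1,\ldots,y_n+1\}\big)-T .$$
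For almost every $y$ this is a state, which is short if $A$ is. We define operators on functions of a state by
$$U_T\varphi(A)=\sum_{n\geq0}z^n\int_{0<y_1<\cdots<y_n<T}q^{\,o(y)+\sum_iV_A(y_i)}\,\varphi(A^{y,T})\,dy .$$
Two rods $y_i<y_j$ contribute $\lceil y_i+1-y_j\rceil_+$ to $o(y)$. Thus a rod at $y_i$ acts on later rods as an element $y_i+1$ of the state would. Cutting a configuration at $T$ therefore gives $U_{T+T'}=U_TU_{T'}$. The normalising constant of $\PP_L$ is $U_L1(\emptyset)$.

\begin{prop}\label{prop:criterion}
Let $p>0$ and let $\Phi$ be a non-negative measurable function on states. Assume the following.
\begin{itemize}
\item[(i)] $\Phi(\emptyset)=1$, and $e^{-p}\leq\Phi\leq1$ on short states.
\item[(ii)] For every $K$ there is a constant $C$ such that $\Phi(A)\leq C^{|A|+1}$ for all states $A\subseteq(0,K]$ having at most $K$ elements larger than $1$.
\item[(iii)] For every state $A$, the function $T\mapsto\Phi(A-T)$ is continuous on $[0,\infty)$ and satisfies, outside a finite set,
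$$\frac{d}{dT}\Phi(A-T)=p\,\Phi(A-T)-z\,q^{V_A(T)}\,\Phi\big((A-T)\cup\{1\}\big).$$
\end{itemize}
Then $\PP_L$ converges to a limit $\PP$, in total variation on every bounded interval, and $\EE\,q^{\sum_{a\in A}H(a)}=\Phi(A)$ for every state $A$.
\end{prop}

\begin{proof}
\ite Multiplying (iii) by $e^{-pT}$ and integrating gives
$$\Phi(A)=e^{-pT}\Phi(A-T)+\int_0^Tz\,e^{-py_1}q^{V_A(y_1)}\,\Phi\big((A-y_1)\cup\{1\}\big)\,dy_1 .$$
Apply this identity again to the state $(A-y_1)\cup\{1\}$ and the time $T-y_1$, and so on. After $n$ steps we obtain the first $n$ terms of $e^{-pT}U_T\Phi(A)$. By (ii), the remainder is at most $(zT)^nC^{|A|+n+1}/n!$, which tends to $0$. Hence
\begin{equation}\label{eq:eigen}
U_T\Phi=e^{pT}\Phi .
\end{equation}

\ite By \eqref{eq:eigen}, the operators $Q_T\varphi=e^{-pT}U_T(\Phi\varphi)/\Phi$ form a Markov semigroup on short states. From any short state, the term $n=0$ of $Q_1$ gives probability at least $e^{-p}$ to $\emptyset$. So $Q_1$ multiplies the oscillation of a bounded function by at most $1-e^{-p}$. Moreover $\inf Q_T\varphi$ increases and $\sup Q_T\varphi$ decreases with $T$. It follows that $Q_L(1/\Phi)$ tends uniformly to a constant $c\geq1$. In other words, $e^{-pL}U_L1\to c\,\Phi$ uniformly on short states.

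\ite Under $\PP_L$, the rods in $(0,T)$ have density
$$z^nq^{o(y)}\,\frac{U_{L-T}1(\emptyset^{y,T})}{U_L1(\emptyset)} .$$
The fraction tends uniformly to $e^{-pT}\Phi(\emptyset^{y,T})$, which proves the convergence. If $T$ exceeds all the elements of $A$, then $A^{y,T}=\emptyset^{y,T}$, and therefore
$$\EE\,q^{\sum_{a\in A}H(a)}=e^{-pT}U_T\Phi(A)=\Phi(A).\qedhere$$
\end{proof}

\section{Solution by Bethe roots}\label{sec:solution}

We now construct a function $\Phi$ to which Proposition~\ref{prop:criterion} applies. Throughout, we write $w=(1-q)z$ and $(q)_n=(1-q)\cdots(1-q^n)$ for $0\leq n\leq\infty$.

\subsection{The roots and their weights}

\begin{prop}\label{prop:roots}
The equations \eqref{eq:bethe} have a solution $(x_i)_{i\geq1}$ such that $0<x_{i+1}<qx_i$ and $x_i\leq zq^{2i-2}$ for all $i$.
\end{prop}

\begin{proof}
Put $\beta=-\log q$, $v_i=\log x_i$ and $\eta_i=v_i+2(i-1)\beta$. The function
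$$\theta(v)=\log\frac{1-qe^{-v}}{1-e^{-v}/q}$$
decreases from $+\infty$ to $0$ on $(\beta,\infty)$ and is integrable there. By telescoping, $\Theta=\sum_{d\geq1}\theta(2d\beta)$ equals $-\log(1-q)$. When $v_i-v_{i+1}>\beta$ for all $i$, the equations read
\begin{equation}\label{eq:log}
\eta_i+x_i=\log w+\sum_{j>i}\theta(v_i-v_j)-\sum_{j<i}\theta(v_j-v_i).
\end{equation}

\ite We first solve \eqref{eq:log} with indices restricted to $[N]$. These are the critical point equations of
$$\sum_i\Big(\tfrac12(\eta_i-\log w)^2+e^{v_i}\Big)+\sum_{i<j}\int_{v_i-v_j}^\infty\theta .$$
This function is continuous and coercive on the closed set where $v_i-v_{i+1}\geq\beta$ for all $i<N$, so it has a minimum. At a boundary point, its derivative in the inward direction $(-1,-2,\ldots,-N)$ is $-\infty$. The minimum is therefore interior and solves the equations.

\ite Next we bound this solution independently of $N$. If $\eta_i$ is maximal, then $v_i-v_j\geq2(j-i)\beta$ for $j>i$, and \eqref{eq:log} gives $\eta_i\leq\log w+\Theta=\log z$. Thus $x_j\leq zq^{2j-2}$ for every $j$. If $\eta_i$ is minimal, then $v_j-v_i\geq2(i-j)\beta$ for $j<i$, and $\eta_i\geq\log w-z-\Theta$. Finally, adding the first $k$ equations gives, for $k<N$,
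$$\theta(v_k-v_{k+1})\leq\sum_{i\leq k<j}\theta(v_i-v_j)=\sum_{i\leq k}(\eta_i+x_i-\log w)\leq k(\Theta+z).$$

\ite Let $N\to\infty$ along a subsequence on which every $v_i$ converges. By the last bound, the limit satisfies $v_k-v_{k+1}>\beta$. For fixed $i$ and large $j$ we have $\theta(v_i-v_j)=O(q^{2j})$ uniformly in $N$, so \eqref{eq:log} passes to the limit.
\end{proof}

We fix such a solution; it will turn out to be unique. Let $p=\sum_ix_i$, and for $i\neq j$ let
$$f_{ij}=\frac{x_i-qx_j}{x_i-x_j},\qquad g_{ij}=\frac{x_i-x_j/q}{x_i-x_j}=\frac{f_{ji}}{q}.$$
These numbers are positive. Given a finite set $J$ of indices and $i\notin J$, we define the positive weights
$$\mu_i^J=(1-q)\prod_{j\notin J\cup\{i\}}f_{ij},\qquad \nu_i^J=(1-q)\,x_i\prod_{j\notin J\cup\{i\}}g_{ij}.$$
We omit $J$ when it is empty. The equations \eqref{eq:bethe} then become
\begin{equation}\label{eq:munu}
\nu_i=w\,\mu_i\,e^{-x_i}.
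\end{equation}

\begin{prop}\label{prop:fractions}
For every finite set $J$, the following power series in $\zeta$ are equal:
$$\sum_{i\notin J}\frac{\mu_i^J}{1-x_i\zeta}=\prod_{i\notin J}\frac{1-qx_i\zeta}{1-x_i\zeta}=\Big(1-\zeta\sum_{i\notin J}\frac{\nu_i^J}{1-qx_i\zeta}\Big)^{-1}.$$
In particular, $\sum_{i\notin J}\mu_i^J=1$ and $\sum_{i\notin J}\mu_i^Jx_i=(1-q)\big(p-\sum_{j\in J}x_j\big)$.
\end{prop}

\begin{proof}
Keep only the first $N$ indices outside $J$, both in the middle product and in the definition of the weights. Call the results $S_N$, $\mu_i^{J,N}$ and $\nu_i^{J,N}$. Partial fractions give
$$S_N=q^N+\sum_i\frac{\mu_i^{J,N}}{1-x_i\zeta},\qquad \frac1{S_N}=1-\zeta\sum_i\frac{\nu_i^{J,N}}{1-qx_i\zeta}.$$
We let $N\to\infty$ in each coefficient. Since $f_{ij}>1$ for $j>i$, monotone convergence applies to the first identity. For the second one, we have $g_{ij}<1$ if $j>i$, and $g_{ij}\leq q^{-1}/(1-q^{i-j})$ if $j<i$. Hence $\nu_i^{J,N}\leq zq^{i-1}/(q)_\infty$, and dominated convergence applies.
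\end{proof}

\subsection{Hankel determinants and rotation of blocks}

For $k\geq0$, let $r_k=\lceil k/2\rceil$, and let $\eps_k$ be $1$ if $k$ is even and $0$ if $k$ is odd. For a sequence $a=(a_n)_{n\geq0}$ we set
$$D_k(a)=\det(a_{i+j+\eps_k})_{0\leq i,j<r_k}.$$
Thus $D_0=1$, $D_1=a_0$, $D_2=a_1$ and $D_3=a_0a_2-a_1^2$. Replacing $a_n$ by $c\,\xi^na_n$ multiplies $D_k$ by $c^{r_k}\xi^{d_k}$, where
$$d_k=r_k(r_k-1+\eps_k)=\lfloor k^2/4\rfloor,\qquad d_{k+1}=d_k+r_k .$$
Write $\Delta(I)=\prod_{i,j\in I,\,i<j}(x_i-x_j)^2$. If $a_n=\sum_ic_ix_i^n$ with summable weights $c_i$, the Cauchy--Binet formula gives
\begin{equation}\label{eq:heine}
D_k(a)=\sum_{|I|=r_k}\Delta(I)\prod_{i\in I}c_i\,x_i^{\eps_k}.
\end{equation}
The next fact is classical in the theory of continued fractions.

\begin{prop}\label{prop:hankel}
If $\sum_na_n\zeta^n=\big(1-\zeta\sum_nb_n\zeta^n\big)^{-1}$, then $D_{k+1}(a)=D_k(b)$ for all $k\geq0$.
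\end{prop}

\begin{proof}
Specialise the complete symmetric functions to $\mathsf{h}_n=a_n$. The elementary ones become $\mathsf{e}_n=(-1)^{n-1}b_{n-1}$ for $n\geq1$. Equate the two Jacobi--Trudi determinants for the shape $(r^r)$, then for the shape $(r^{r+1})$, and reverse the order of the rows. With indices starting at $0$, this gives
$$\det(\mathsf{h}_{i+j+1})_{r\times r}=\det(\mathsf{e}_{i+j+1})_{r\times r},\qquad
\det(\mathsf{h}_{i+j})_{(r+1)\times(r+1)}=(-1)^r\det(\mathsf{e}_{i+j+2})_{r\times r}.$$
These are the cases $k=2r-1$ and $k=2r$.
\end{proof}

\titre{Definition of the sum $F$.}
A \emph{block} is a pair $(k,s)$ with $k\in\NN$ and $0\leq s\leq1$. For a list of blocks $\bb=((k_1,s_1),\ldots,(k_m,s_m))$, we define
\begin{equation}\label{eq:F}
F(\bb)=\sum_{I_1,\ldots,I_m}\ \prod_{\al=1}^m\Big(\Delta(I_\al)\prod_{i\in I_\al}\mu_i\,x_i^{\eps_{k_\al}}e^{-s_\al x_i}\Big)\prod_{\al<\al'}\ \prod_{i\in I_\al,\ j\in I_{\al'}}\frac{x_j-x_i}{x_j-qx_i},
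\end{equation}
where the sum runs over disjoint sets of indices with $|I_\al|=r_{k_\al}$. For the empty list, $F=1$.

All the terms are positive. The cross factors are the numbers $1/f_{ji}$, so they change the weight $\mu_j$ of each $j\in I_{\al'}$ into $\mu_j^J$, where $J=I_1\cup\cdots\cup I_{\al'-1}$. These weights add up to $1$, and all the roots lie in $(0,z]$. Summing over $I_m$, then $I_{m-1}$, and so on, we get
\begin{equation}\label{eq:bound}
F(\bb)\leq z^{d_{k_1}+\cdots+d_{k_m}} .
\end{equation}
Each term is largest at $s_1=\cdots=s_m=0$, and differentiating it in $s_\al$ multiplies it by a number in $[-p,0]$. Hence $F$ is continuous in the variables $s_\al$ and can be differentiated term by term.

The key property of $F$ is that a block can be moved from the end of the list to the front.

\begin{prop}\label{prop:rotation}
Let $\bb$ be as above and let $\rho=r_{k_1}+\cdots+r_{k_m}$. For every $k\geq0$,
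\begin{equation}\label{eq:rotation}
F\big(\bb,(k+1,0)\big)=w^{r_k}\,q^{\,d_k+r_k\rho}\,F\big((k,1),\bb\big).
\end{equation}
Moreover,
\begin{equation}\label{eq:insertion}
\Big(p+\sum_\al\frac{\partial}{\partial s_\al}\Big)F(\bb)=z\,q^{\rho}\,F\big((1,1),\bb\big).
\end{equation}
\end{prop}

\begin{proof}
Fix the sets $I_1,\ldots,I_m$ attached to $\bb$, and let $J$ be their union, so that $|J|=\rho$. On each side of \eqref{eq:rotation} we factor out the corresponding term of $F(\bb)$ and sum over the set $I$ attached to the extra block. Put
$$a_n=\sum_{i\notin J}\mu_i^Jx_i^n,\qquad b_n=\sum_{i\notin J}\nu_i^J(qx_i)^n.$$

\ite In $F(\bb,(k+1,0))$ the set $I$ comes last. By \eqref{eq:heine}, the sum over $I$ is $D_{k+1}(a)$.

\ite In $F((k,1),\bb)$ the set $I$ comes first. Apart from $\Delta(I)$ and $x_i^{\eps_k}$, an element $i\in I$ contributes
$$\mu_ie^{-x_i}\prod_{j\in J}\frac1{f_{ji}}=\frac{\nu_i}{w}\prod_{j\in J}\frac1{q\,g_{ij}}=\frac{\nu_i^J}{w\,q^{\rho}},$$
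where we used \eqref{eq:munu}. The sum over $I$ is therefore $(wq^\rho)^{-r_k}q^{-d_k}D_k(b)$. Propositions~\ref{prop:fractions} and~\ref{prop:hankel} give $D_{k+1}(a)=D_k(b)$, which proves \eqref{eq:rotation}.

\ite The operator in \eqref{eq:insertion} multiplies our term of $F(\bb)$ by $p-\sum_{j\in J}x_j$. By Proposition~\ref{prop:fractions}, this number is $D_2(a)/(1-q)$. So the left-hand side equals $F(\bb,(2,0))/(1-q)$, and we conclude by \eqref{eq:rotation} with $k=1$.
\end{proof}

\subsection{The law of the gas}

It remains to normalise $F$. Let $\gamma_k=d_0+\cdots+d_{k-1}$ and
$$\kappa(k,l)=\sum_{0\leq j<\min(k,l)}(k-j)\Big\lfloor\frac{l-j}{2}\Big\rfloor .$$
These integers satisfy
\begin{equation}\label{eq:kappa}
\kappa(k,1)=0,\qquad\kappa(1,l)=l-r_l,\qquad\kappa(l,k+1)=\kappa(k,l)+r_kr_l .
\end{equation}
To check the last relation, set $r_n=0$ for $n<0$, so that $n_+=r_n+r_{n-1}$. Then
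$$\kappa(l,k+1)=\sum_{j\geq0}(r_{l-j}+r_{l-1-j})\,r_{k-j},\qquad \kappa(k,l)=\sum_{j\geq0}(r_{k-j}+r_{k-1-j})\,r_{l-1-j},$$
and the difference telescopes.

\begin{thm}\label{thm:main}
For all $0<q<1$ and $z>0$, the measures $\PP_L$ converge to a limit $\PP$, in total variation on bounded intervals. Let $a_1,\ldots,a_m$ be positive reals, not necessarily distinct. Write $a_\al=k_\al-1+s_\al$ with $k_\al=\lceil a_\al\rceil$, and number them so that $s_1\geq\cdots\geq s_m$. Then
\begin{equation}\label{eq:main}
\EE\,q^{H(a_1)+\cdots+H(a_m)}=\frac{F\big((k_1,s_1),\ldots,(k_m,s_m)\big)}{\prod_\al w^{d_{k_\al}}q^{\gamma_{k_\al}}\ \prod_{\al<\al'}q^{\kappa(k_\al,k_{\al'})}},
\end{equation}
where $F$ is the sum \eqref{eq:F}. In particular, for $k\geq1$ and $0<s\leq1$,
\begin{equation}\label{eq:det}
\EE\,q^{H(k-1+s)}=w^{-d_k}q^{-\gamma_k}\det\Big(\sum_l\mu_l\,x_l^{i+j+\eps_k}e^{-sx_l}\Big)_{0\leq i,j<r_k}.
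\end{equation}
\end{thm}

\begin{proof}
For a state $A=\{a_1,\ldots,a_m\}$, let $\Phi(A)$ be the right-hand side of \eqref{eq:main}. We check the hypotheses of Proposition~\ref{prop:criterion}.

\ite If $A$ is short, all the $k_\al$ equal $1$ and so does the denominator. The numerator is an average of the numbers $\exp(-\sum_\al s_\al x_{i_\al})$ over lists of distinct indices $i_\al$. This gives (i).

\ite Under the assumptions of (ii), at most $K|A|$ pairs $\al<\al'$ have $k_{\al'}>1$. The other pairs contribute nothing to the denominator, and every $k_\al$ is at most $\lceil K\rceil$. Thus (ii) follows from \eqref{eq:bound}.

\ite As $T$ grows, the variables $s_\al$ of the state $A-T$ decrease at unit speed. When the last one reaches $0$, a list $(\bb,(k+1,0))$ is replaced by $((k,1),\bb)$. If $k=0$, the element leaves the state; accordingly, the block $(0,1)$ affects neither the numerator nor the denominator. By \eqref{eq:kappa}, the quotient of the denominators attached to these two lists is $w^{r_k}q^{d_k+r_k\rho}$. By \eqref{eq:rotation}, the numerators have the same quotient. Hence $\Phi(A-T)$ is continuous in $T$.

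\ite Away from these finitely many times, let $\bb$ be the list of blocks of $A-T$. Then $d/dT=-\sum_\al\partial/\partial s_\al$ and $V_A(T)=\sum_\al k_\al$. The list of $(A-T)\cup\{1\}$ is $((1,1),\bb)$. By \eqref{eq:kappa}, its denominator is that of $\bb$ times $q^{V_A(T)-\rho}$. So \eqref{eq:insertion} is the differential equation in (iii).

\smallskip
Proposition~\ref{prop:criterion} now gives the convergence, and proves \eqref{eq:main} when the $s_\al$ are distinct. Under $\PP$, the function $H$ is almost surely continuous at any given point. Hence both sides of \eqref{eq:main} are continuous in $(s_1,\ldots,s_m)$, and the general case follows. Lastly, \eqref{eq:det} is the case $m=1$ combined with \eqref{eq:heine}.
\end{proof}

For $k=1$, formula \eqref{eq:det} reads $\EE\,q^{H(s)}=\sum_i\mu_ie^{-sx_i}$. This function of $s$ determines the measure $\sum_i\mu_i\delta_{x_i}$ and its support. The solution in Proposition~\ref{prop:roots} is therefore unique.

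Since repetitions are allowed, Theorem~\ref{thm:main} gives every joint moment of the variables $q^{H(a)}$. We now invert these moments. Let $c_j=(-1)^jq^{j(j-1)/2}/(q)_j$.

\begin{cor}\label{cor:law}
For all $a_1,\ldots,a_m>0$ and $n_1,\ldots,n_m\in\NN$, the probability that $H(a_\al)=n_\al$ for every $\al$ is
$$\frac1{(q)_\infty^m}\sum_{l\in\NN^m}\ \sum_{j\in\NN^m}\Big(\prod_\al c_{l_\al}c_{j_\al}\,q^{\,j_\al(1-n_\al-l_\al)}\Big)\ \EE\,q^{\,j_1H(a_1)+\cdots+j_mH(a_m)},$$
where the sum over $j$ is taken first and the expectation is given by \eqref{eq:main}.
\end{cor}

\begin{proof}
Euler's identities state that $\sum_jc_j\zeta^j=\prod_{i\geq0}(1-\zeta q^i)=\big(\sum_j\zeta^j/(q)_j\big)^{-1}$. Let $h,n,l\in\NN$. By the first equality, $\sum_jc_jq^{j(h+1-n-l)}$ equals $(q)_\infty/(q)_{h-n-l}$ if $h\geq n+l$, and vanishes otherwise. By the second one,
$$\frac1{(q)_\infty}\sum_lc_l\sum_jc_j\,q^{j(h+1-n-l)}=\mathbf{1}_{h=n}.$$
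Multiply these identities for $(h,n)=(H(a_\al),n_\al)$ and take expectations. This can be done term by term, because the inner series converges absolutely and uniformly in $h$, its sum lies in $[0,1]$, and $\sum_l|c_l|$ is finite.
\end{proof}

\noindent\textbf{Remark.} Under $\PP$, the rods to the right of $T$ depend on those to the left only through the state $\emptyset^{y,T}$, which evolves by the semigroup $Q_T$. By the proof of Proposition~\ref{prop:criterion}, the gas seen from $T$ is within $(1-e^{-p})^{\lfloor T\rfloor}$ of its limit in total variation. Shifting all the intervals by $T$ thus gives the law of the bulk fluid with this error.

\section{Enumerative corollaries}\label{sec:count}

We now come back to well-labelled graphs. For $x\geq0$, consider the generating function of trees whose root is at distance $x$ from the wall:
$$R(x)=\sum_{n\geq1}\frac{t^n}{(n-1)!}\sum_{G\text{ tree on }[n]}\ \int_{y\in\Pi_G,\ y_1=x}q^{\lfloor y_1\rfloor+\cdots+\lfloor y_n\rfloor}\,dy_2\cdots dy_n .$$
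We set $R(x)=0$ for $x<0$. By Cayley's formula, the series converges for $2e|t|<1$. Removing the root leaves a set of rooted trees, so $R$ is the unique formal power series solution of
\begin{equation}\label{eq:tree}
R(x)=t\,q^{\lfloor x\rfloor}\exp\int_{x-1}^{x+1}R(y)\,dy\qquad(x\geq0).
\end{equation}

Our determinants produce solutions of this equation. We need this fact in two settings. In the first, $t$ is a non-zero real and $M$ is a smooth function on $[0,1]$. In the second, $q=1$ and $M\in\mathbb{Q}[s][[t]]$. Let $M_n$ be the $n$th derivative of $M$ with respect to $s$, and abbreviate $D_k((M_n(s))_{n\geq0})$ to $D_k(s)$. We put $D_{-1}=1$ and $d_{-1}=\gamma_{-1}=0$, and we define
$$\tau(k-1+s)=t^{-d_k}q^{-\gamma_k}D_k(s)\quad(k\geq1,\ 0<s\leq1),\qquad \tau(x)=1\quad(x\leq0).$$

\begin{prop}\label{prop:volterra}
Suppose that $\tau$ is positive (in the second setting, a power series with constant term $1$) and that
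\begin{equation}\label{eq:closure}
\sum_nM_n(0)\,\zeta^n=\Big(1-t\zeta\sum_nM_n(1)\,(q\zeta)^n\Big)^{-1}.
\end{equation}
Then $\tau$ is continuous, and $u(x)=\frac{d}{dx}\log\frac{\tau(x)}{\tau(x-1)}$ satisfies \eqref{eq:tree} outside the integers. Moreover, for $k\geq1$ and $0<s<1$,
\begin{equation}\label{eq:ratio}
u(k-1+s)=\frac{D_{k+1}(s)\,D_{k-2}(s)}{D_k(s)\,D_{k-1}(s)} .
\end{equation}
\end{prop}

\begin{proof}
\ite Proposition~\ref{prop:hankel} and \eqref{eq:closure} give $D_{k+1}(0)=t^{r_k}q^{d_k}D_k(1)$, which is the continuity of $\tau$ at the integer $k$. Hence $\tau(x)/\tau(x-1)=\exp\int_0^xu$.

\ite The determinants are Wronskians:
$$D_{2r-1}=\Wr(M_0,\ldots,M_{r-1}),\qquad D_{2r}=\Wr(M_1,\ldots,M_r)=\Wr(1,M_0,\ldots,M_{r-1}).$$
Jacobi's identity states that $\Wr\big(\Wr(a,E),\Wr(E,b)\big)=\Wr(E)\Wr(a,E,b)$ for any list $E$ of functions. We apply it to $(a,E,b)=(M_0,\ldots,M_r)$ if $k=2r$, and to $(a,E,b)=(1,M_0,\ldots,M_r)$ if $k=2r+1$. In both cases we get $D_{k-1}D_k'-D_{k-1}'D_k=D_{k-2}D_{k+1}$, which is \eqref{eq:ratio}.

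\ite Since $d_k-d_{k-2}=k-1$, we have $d_{k+1}+d_{k-2}-d_k-d_{k-1}=1$ and $\gamma_{k+1}+\gamma_{k-2}-\gamma_k-\gamma_{k-1}=k-1$. Thus \eqref{eq:ratio} can be rewritten as
$$u(x)=t\,q^{\lfloor x\rfloor}\,\frac{\tau(x+1)\,\tau(x-2)}{\tau(x)\,\tau(x-1)}=t\,q^{\lfloor x\rfloor}\exp\int_{x-1}^{x+1}u .\qedhere$$
\end{proof}

For a well-labelled positive graph $(G,h)$ of size $n$, let $|G|$ be its number of edges, and let
$$|h|=\sum_ih_i,\qquad \delta_k(h)=\sum_i(k-h_i)_+ .$$
Only finitely many such graphs of size $n$ have $\delta_k(h)\neq0$.

\begin{thm}\label{thm:graphs}
For all positive integers $n$ and $k$,
$$\sum_{(G,h)}(q-1)^{|G|-n+1}\,\frac{q^{\delta_k(h)}-1}{q-1}=\sum_{(G,h),\ G\text{ a tree}}\delta_k(h)\,q^{|h|},$$
where both sums are over well-labelled positive graphs of size $n$.
\end{thm}

For example, when $n=3$ and $k=1$, both sides equal $9+8q+4q^2+q^3$.

\begin{proof}
Both sides are polynomials, so we may take $0<q<1$. Let $0<2ez<1$ and $t=(q-1)z$. We expand $\log\EE\,q^{H(k)}$ in two ways.

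\ite The Mayer expansion \cite[Chapter 4]{Ruelle} states that, for any measurable $\varphi\colon[0,L]\to[0,1]$,
$$\log\sum_{n\geq0}\frac{z^n}{n!}\int_{[0,L]^n}q^{o(y)}\prod_i\varphi(y_i)\,dy=\sum_{n\geq1}\frac{z^n}{n!}\int_{[0,L]^n}\ \sum_{G:\ y\in\Pi_G}(q-1)^{|G|}\prod_i\varphi(y_i)\,dy,$$
where $G$ is connected. By Penrose's inequality \cite{Penrose}, the sum over $G$ is at most the number of trees $G$ with $y\in\Pi_G$ in absolute value. Subtract the case $\varphi=1$ from the case $\varphi(y)=q^{(k-\lfloor y\rfloor)_+}$. The integrand now vanishes unless some $y_i<k$, so the $n$th term is bounded by $k(2n)^{n-1}z^n/n!$, which is summable. Letting $L\to\infty$ and using \eqref{eq:tiling}, we find that the coefficient of $t^n/n!$ in $\log\EE\,q^{H(k)}$ is the left-hand side of the theorem.

\ite Now take $M(s)=\sum_i\mu_ie^{-sx_i}$. As $t=-w$, formula \eqref{eq:det} says that $\tau(x)=\EE\,q^{H(x)}$, which is positive. Condition \eqref{eq:closure} follows from \eqref{eq:munu} and Proposition~\ref{prop:fractions}, with $J=\emptyset$ and $\zeta$ replaced by $-\zeta$. So $u$ and $R$ are two real solutions of \eqref{eq:tree}. Since $t<0$, both take values in $[t,0]$. On such functions, the right-hand side of \eqref{eq:tree} is a contraction of ratio $2|t|$ for the supremum norm. Hence $u=R$ outside the integers, and
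$$\log\EE\,q^{H(k)}=\sum_{j=1}^k\int_0^jR(y)\,dy=\int_0^\infty(k-\lfloor y\rfloor)_+\,R(y)\,dy .$$
By \eqref{eq:tiling}, the coefficient of $t^n/n!$ in this series is the right-hand side of the theorem.
\end{proof}

When $q=1$, the series $R(x)$ is the partition function of freely-jointed trees above a wall, and equation \eqref{eq:closure} can be solved explicitly. Let $X$ be the power series defined by $X=te^{2X}$, and let
\begin{equation}\label{eq:bessel}
M(s)=e^{2sX}\Big(J_0\big(2X\sqrt{s(1-s)}\big)-\sqrt{\tfrac{s}{1-s}}\;J_1\big(2X\sqrt{s(1-s)}\big)\Big),
\end{equation}
where $J_0$ and $J_1$ are the Bessel functions. This is an element of $\mathbb{Q}[s][[t]]$.

\begin{thm}\label{thm:trees}
Let $q=1$, and let $D_k(s)$ be the Hankel determinants of the derivatives of \eqref{eq:bessel}. For all $k\geq1$ and $0\leq s\leq1$,
$$R(k-1+s)=\frac{D_{k+1}(s)\,D_{k-2}(s)}{D_k(s)\,D_{k-1}(s)} .$$
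The exponential generating function of well-labelled positive trees with a marked vertex of height less than $k$ is $\log\big(t^{-\lfloor k/2\rfloor}D_k(1)/D_{k-1}(1)\big)$.
\end{thm}

\begin{proof}
Let $\lambda=X(\omega+2+\omega^{-1})$, and let $\CT$ denote the constant term in $\omega$. Expanding the Bessel functions shows that
$$M_n(s)=\CT\big[(1-\omega)\,\lambda^n\,e^{s\lambda-X\omega}\big].$$

\ite The lowest term of $M_n(s)$ is $t^n$ times the $n$th Catalan number. For the Catalan sequence, Proposition~\ref{prop:hankel} applies with $a=b$, so all its determinants $D_k$ equal $1$. Hence $\tau$ is a power series with constant term $1$.

\ite Let $\Omega$ be the power series in $\zeta$ defined by $\Omega=X\zeta(1+\Omega)^2$. By Lagrange inversion, for any power series $\Psi$,
$$[\zeta^n]\,\Psi(\Omega)=\CT\Big[\Psi(\omega)\,\frac{1-\omega}{1+\omega}\,\lambda^n\Big].$$
Taking $\Psi(\omega)=(1+\omega)e^{-X\omega}$ gives $\Psi(\Omega)=\sum_nM_n(0)\zeta^n$. The same formula for $1/\Psi$, followed by the substitution $\omega\mapsto\omega^{-1}$, gives
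$$[\zeta^{n+1}]\frac1{\Psi(\Omega)}=X\CT\big[(\omega^{-1}-1)e^{X\omega}\lambda^n\big]=-X\CT\big[(1-\omega)e^{X/\omega}\lambda^n\big]=-t\,M_n(1).$$
This proves \eqref{eq:closure}.

\smallskip
By Proposition~\ref{prop:volterra} and the uniqueness in \eqref{eq:tree}, we get $u=R$. The first formula is then \eqref{eq:ratio}, extended by continuity. By \eqref{eq:tiling}, the generating function in the second statement is $\int_0^kR=\log\big(\tau(k)/\tau(k-1)\big)$.
\end{proof}

For $k=1$, the generating function is $2X+\log(1-X)$ and the counts begin $1,3,22,266$. Among the $22$ marked trees of size $3$, the $15$ which are marked at an end are the paths counted in \cite{BDN}.

A bijective explanation of Theorem~\ref{thm:graphs}, in the spirit of the depth-first search of \cite{GW}, remains to be found.

\end{document}
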